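\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kf}{\mathbf{k}}
\newcommand{\pu}{\pi_1^{un}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hP}{\widehat{P}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Self-intersections and the pentagon equation]
{Self-intersections of pro-unipotent paths and the pentagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markarian attached to a path on a framed surface a loop in the two-point
configuration space, whose abelianized class is the self-intersection of the
path. As a model for the implication from double shuffle to pentagon, he
conjectured that this loop is trivial whenever the self-intersection vanishes.
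We disprove this for pro-unipotent paths, and show that no term of the derived
series can replace the commutator subgroup. For paths joining two boundary
components, we classify those whose loop is trivial up to terms supported at the
two ends: they are the translates of solutions of the pentagon equation. Even
with such terms allowed, the conjecture fails when the Euler characteristic is
at most $-2$.
\end{abstract}

\maketitle

\section*{Introduction}

Two systems of equations are expected to describe all relations among multiple
zeta values. One is Drinfeld's pentagon equation \cite{Dri}. It is now known to
give exactly the motivic relations, by \cite{Bro} and the recent proofs of the
Deligne--Drinfeld conjecture \cite{OAI,Wil,Hir}. The other consists of the
regularized double shuffle relations \cite{IKZ,Rac}. The first system implies
the second \cite{Fur}, and the converse is open.

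Markarian \cite{Mar} gave the converse a topological form. The pentagon equation
says that a certain loop in $\mathcal{M}_{0,5}$ is trivial. For a symmetric path
this loop lies in a normal subgroup $K$, and the double shuffle relations say
that it lies in $[K,K]$. The question is therefore whether a homological
invariant of the loop detects the loop.

In the Appendix of \cite{Mar} the same question is posed for a framed surface
$S$. A path $x$ defines a triangular loop $\ell(x)$ in the space of pairs of
distinct points of $S$. This loop lies in the common kernel $K$ of the two
projections, and its class in $K/[K,K]$ is Turaev's self-intersection $\mu(x)$.
The conjecture proposed there, as a model for the problem above, is that
$\mu(x)=0$ implies $\ell(x)=1$. For ordinary paths, criteria of this kind go back
to \cite{Tur}. Multiple zeta values require pro-unipotent paths, and these are
the subject of this paper.

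I consider paths between two different boundary components. Such a path is called
\emph{simple} if it lies in the Zariski closure of the set of embedded arcs. Its
loop is called \emph{peripheral} if the triangle can be closed up by inserting, at
two of its corners, braids supported in collars of these components.

\begin{theorem*}
Let $S$ be a framed surface with $\chi(S)<0$, and let $I$ be an embedded arc of
rotation number zero between two different boundary components. Consider
pro-unipotent paths with the same endpoints as $I$.
\begin{enumerate}
\item A path is simple if and only if its loop is a power of the meridian of the
diagonal. Its loop is peripheral if and only if the path is a translate, under
the completed disc-pushing group, of a solution of the pentagon equation.
\item For every $m\ge1$ there is a non-simple path whose loop is nontrivial and
lies in the $m$-th derived subgroup of $K$. Its self-intersection is zero.
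\item If $\chi(S)\le-2$, such a path can be chosen with a loop that is not
peripheral.
\end{enumerate}
\end{theorem*}

Part (2) disproves the conjecture, and shows that infinitely many different
conditions lie between $\mu(x)=0$ and $\ell(x)=1$. Part (1) suggests a weaker
conjecture, in which ``trivial'' is replaced by ``peripheral''. By part (3), the
only surface of the above kind on which it can hold is the pair of pants. I do
not settle this last case, nor whether the double shuffle relations imply the
pentagon equation.

The closest earlier work concerns the Kashiwara--Vergne problem. The action of the
Grothendieck--Teichm\"uller group on Turaev's operations is understood from
\cite{AT,Mas,AKKN}, and the vanishing of $\mu$ in my first examples is in the
spirit of these papers. Making independent choices on different pairs of pants is
familiar from the gluing constructions of \cite{AKKN}. Deleting a strand from the
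pentagon equation is a standard device. To my knowledge, the classification and
the counterexamples are new.

Section 1 defines the loop of a path. Section 2 compares it with the pentagon on a
pair of pants. In Section 3, I recover a path from its loop and prove part (1).
Section 4 contains the proofs of parts (2) and (3) and a consequence for ordinary
paths.

\subsection*{Notations}

Fix a field $\kf$ of characteristic $0$. We write $\pu$ for the $\kf$-points of
pro-unipotent fundamental groups and path torsors. Paths are composed from left
to right. Powers may have any exponent in $\kf$. All subgroups are closed. The
derived series of $G$ is $G^{(m)}$, with $G^{(1)}=[G,G]$, and its lower central
series is $\Gamma_dG$, with $\Gamma_1G=G$.

Throughout, $S$ is a compact connected oriented surface with $\chi(S)<0$ and a
nowhere vanishing vector field $\tau$. The points $a$ and $b$ lie on different
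boundary components $A$ and $B$. The vector $\tau_a$ points inward and $\tau_b$
outward. The arc $I$ from $a$ to $b$ is properly embedded, is tangent to $\tau$ at
its ends, and has rotation number zero.

A regular neighborhood of $A\cup I\cup B$ is a pair of pants $P$. Its third
boundary component is $M$, and $S'$ is the closure of $S\setminus P$. The group
$F=\pu(P,a)$ is free on the loop $X$ along $A$ and the loop $Y$ along $B$, the
latter joined to $a$ by $I$. Both turn counterclockwise around their holes.

\section{The loop of a path}

\subsection{Two-point space}

For a surface $\Sigma$, let $\Sigma^{[2]}$ be the real oriented blow-up of
$\Sigma\times\Sigma$ along the diagonal. It is homotopy equivalent to the
configuration space of two ordered points, and contains the unit tangent bundle
$U\Sigma$. Put
\[
\Pi(\Sigma)=\pu(\Sigma^{[2]},(a,\tau_a)),\qquad
K(\Sigma)=\ker p_{1*}\cap\ker p_{2*},
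\]
where $p_1,p_2$ are the projections. We write $K=K(S)$. Let $Z\in K$ be the
meridian of the diagonal, that is, one full turn of the tangent vector.

Consider the three maps to $S^{[2]}$ given by
\[
i_1(s)=(a,s),\qquad i_2(s)=(s,b),\qquad i_3(s)=(s,\tau_s).
\]
The first two are defined after blowing up $S$ at $a$ or $b$. This does not change
the homotopy type, because $a$ and $b$ are boundary points. Hence all three maps
can be applied to a pro-unipotent path $x$ from $a$ to $b$. The \emph{loop of $x$}
is
\[
\ell(x)=i_1(x)\,i_2(x)\,i_3(x)^{-1}\in K.
\]
The loop of \cite[Appendix]{Mar} is its conjugate $i_2(x)i_3(x)^{-1}i_1(x)$, based
at $(a,b)$.

\begin{prop}\label{mu}
If $\ell(x)\in[K,K]$, then $\mu(x)=0$.
\end{prop}

\begin{proof}
Use the base point $(a,b)$. By \cite[Appendix]{Mar}, $K/[K,K]$ is isomorphic to the
completed vector space spanned by paths from $a$ to $b$, and the class of the loop
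of an ordinary path $x$ is $\mu(x)$. Both sides are algebraic functions of $x$,
and ordinary paths are Zariski dense. So the equality holds for all pro-unipotent
paths.
\end{proof}

Define homomorphisms $\pu(S,a)\to\Pi(S)$ by
\[
j_1(g)=i_1(g),\qquad j_2(g)=i_1(I)\,i_2(g)\,i_1(I)^{-1},\qquad j_3(g)=i_3(g).
\]

\begin{prop}\label{triangle}
The loop of an embedded arc is a power of $Z$, and $\ell(I)=1$. For
$g\in\pu(S,a)$ we have
\begin{equation}\label{ell}
\ell(gI)=j_1(g)\,j_2(g)\,j_3(g)^{-1}.
\end{equation}
\end{prop}

\begin{proof}
For an embedded arc $x$, the points $(x(s),x(t))$ with $s\le t$ form a triangle in
$S^{[2]}$. Its sides are $i_1(x)$, $i_2(x)$ and the tangent lift of $x$. The last
differs from $i_3(x)$ by a power of $Z$, whose exponent is the rotation number up
to sign. This proves the first two claims. Substituting
$i_r(gI)=i_r(g)i_r(I)$ in the definition of $\ell$ gives \eqref{ell}.
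\end{proof}

\subsection{Peripheral loops}

Let $C_A\subset\Pi(S)$ be the image of the two-point group of a collar of $A$.
Define $C_B$ in the same way, with base point $(b,\tau_b)$. We call the loop of $x$
\emph{peripheral} if
\begin{equation}\label{per}
i_1(x)\,i_2(x)\in C_A\,i_3(x)\,C_B.
\end{equation}
For $x=gI$ this condition reads
\begin{equation}\label{per2}
j_1(g)\,j_2(g)=c_A\,j_3(g)\,c_B,\qquad
c_A\in C_A,\quad c_B\in i_3(I)\,C_B\,i_3(I)^{-1}.
\end{equation}

\subsection{Injectivity}

Completion is right exact, but is not left exact in general. We need the following
two cases of injectivity.

\begin{prop}\label{inj}
\begin{enumerate}
\item Let $\Sigma$ be a compact connected oriented surface with nonempty boundary,
other than a disc, and let $p$ be an interior point. Then the sequence
\[
1\to\pu(\Sigma\setminus p)\to\Pi(\Sigma)\xrightarrow{p_{1*}}\pu(\Sigma)\to1
\]
is exact.
\item The maps $F\to\pu(S,a)$ and $\Pi(P)\to\Pi(S)$ are injective.
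\end{enumerate}
\end{prop}

\begin{proof}
(1) The corresponding sequence of discrete groups is exact. The middle group acts
on $H_1(\Sigma\setminus p)$ by conjugation. It fixes the class of the puncture and
acts trivially on the quotient $H_1(\Sigma)$, so the action is unipotent.
Conjugation therefore extends to an action of $\Pi(\Sigma)$ on
$\pu(\Sigma\setminus p)$. It follows that the kernel of the first map is central.
The group $\pu(\Sigma\setminus p)$ is free of rank at least two, so its center is
trivial.

(2) By van Kampen's theorem,
\begin{equation}\label{free}
\pi_1(P)=\langle X\rangle*\langle M\rangle,\qquad
\pi_1(S)=\langle X\rangle*\pi_1(S').
\end{equation}
Removing an interior point $p$ of $P$ adds a free factor $\langle Z\rangle$ to both
groups. The surface $S'$ is not a disc, so $\log M$ is a nonzero Lie series in the
generators belonging to $\pi_1(S')$. Its lowest homogeneous term, together with
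the further free generators $\log X$ and $\log Z$, freely generates a Lie
subalgebra. Hence $\pu(P)\to\pu(S)$ and $\pu(P\setminus p)\to\pu(S\setminus p)$ are
injective. Now apply (1) to $P$ and to $S$.
\end{proof}

\section{Pair of pants}

\subsection{Triangle and pentagon}

Realize $P$ as a plane disc with two holes on the real axis, and $I$ as the real
segment between them. Number the hole $A$, the two moving points and the hole $B$
by $0,1,2,3$. Then $\Pi(P)$ is a direct factor of the completed pure braid group on
four strands. Likewise $F$ is a direct factor of the group on three strands, and
the two groups have the same commutator subgroup. Real configurations in
increasing order form a contractible set, which we use as the base point. The
standard generators are denoted by $X_{ij}$, so that $X_{12}=Z$.

For $f\in[F,F]$ we use the usual superscripts for doubling or adding a strand.
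Thus $f^{01,2,3}$ is obtained by doubling the first strand, while
\[
f^{0,1,2}=f(X_{01},Z),\qquad f^{1,2,3}=f(Z,X_{23}).
\]
The pentagon equation is
\begin{equation}\label{pent}
f^{01,2,3}\,f^{0,1,23}=f^{0,1,2}\,f^{0,12,3}\,f^{1,2,3}.
\end{equation}
In \cite{Dri} the factors are written in the opposite order. This amounts to
replacing $f$ by $f^{-1}$, which affects none of the statements below.

\begin{prop}\label{pants}
Let $S=P$ and $f\in[F,F]$. The loop of $fI$ is peripheral if and only if $f$
satisfies \eqref{pent}. In that case
\begin{equation}\label{corners}
\ell(fI)=f(X_{01},Z)\cdot u\,f(Z,X_{23})\,u^{-1},\qquad u=f^{0,12,3}.
\end{equation}
If moreover $f\in F^{(m+1)}$, then $\ell(fI)\in K^{(m)}$.
\end{prop}

\begin{proof}
Under $j_1$ the first point stays next to the hole $0$. Under $j_2$ the second
point stays next to the hole $3$. Hence $j_1(f)=f^{01,2,3}$ and
$j_2(f)=f^{0,1,23}$. For the constant vector field we also have
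$j_3(f)=f^{0,12,3}$. Another vector field multiplies $j_3(g)$ by $Z^{c(g)}$ for a
homomorphism $c\colon F\to\kf$, and $c(f)=0$.

Condition \eqref{per2} now becomes
\[
f^{01,2,3}f^{0,1,23}=c_A\,f^{0,12,3}\,c_B,
\]
with $c_A$ on the strands $0,1,2$ and $c_B$ on the strands $1,2,3$. Equation
\eqref{pent} is of this form. Conversely, suppose that the condition holds.
Deleting strand $3$ gives $c_A=f^{0,1,2}Z^{-s}$ for some $s$. Deleting strand $0$
then gives $c_B=Z^sf^{1,2,3}$. Since $Z$ commutes with $f^{0,12,3}$, we obtain
\eqref{pent}.

Formula \eqref{corners} follows from \eqref{ell} and \eqref{pent}. Each of the
substitutions $(X,Y)\mapsto(X_{01},Z)$ and $(X,Y)\mapsto(Z,X_{23})$ has abelian
image modulo $K$. So each maps $F^{(1)}$ into $K$, and $F^{(m+1)}$ into $K^{(m)}$.
\end{proof}

\subsection{Solutions in the derived series}

Let $L$ be the free Lie algebra on $e_0,e_1$ over $\mathbb{Q}$. We use two known
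results.

By \cite{Bro}, the graded Lie algebra $\grt\subset L$ contains a free Lie algebra
with one generator in each odd degree at least $3$. In particular, its Hilbert
series has radius of convergence less than $1$.

By \cite[\S5]{Dri}, there is a rational associator $\Phi$. The groups
$\mathrm{GRT}_1=\exp\grt$ and $\mathrm{GT}_1$ act freely and transitively on the set
of associators, by
\[
\Phi\cdot g=\Phi(ge_0g^{-1},e_1)\,g,\qquad
f\cdot\Phi=f(\Phi e^{e_0}\Phi^{-1},e^{e_1})\,\Phi.
\]
Elements of $\mathrm{GT}_1$ lie in $[F,F]$, satisfy the pentagon equation, and are
symmetric: $f(X,Y)=f(Y,X)^{-1}$.

\begin{prop}\label{deep}
For every $m$ there is a nontrivial one-parameter subgroup $f_t$ of
$\mathrm{GT}_1$, defined over $\mathbb{Q}$, with $f_t\in F^{(m)}$ for all $t$.
\end{prop}

\begin{proof}
First we recall why the Hilbert series of $L/L^{(j)}$ converges in the unit disc
(compare \cite{Lic}). Assume this for some $j$. By the Poincar\'e--Birkhoff--Witt
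theorem, the Hilbert series $h_j(z)$ of $U(L/L^{(j)})$ also converges there. The
ideal $L^{(j)}$ is a free Lie algebra. By the same theorem, the Hilbert series
$v_j(z)$ of its abelianization satisfies
\[
1-v_j(z)=(1-2z)\,h_j(z).
\]
Hence $v_j$ converges in the unit disc, which gives the claim for $j+1$.

It follows that $\grt$ cannot inject into $L/L^{(m)}$. Choose a nonzero homogeneous
$\psi\in\grt\cap L^{(m)}$, and let $g_t=\exp(t\psi)\in\mathrm{GRT}_1$. Then
$g_t\equiv1$, and so $\Phi\cdot g_t\equiv\Phi$, modulo $L^{(m)}$. Define $f_t$ by
$f_t\cdot\Phi=\Phi\cdot g_t$. The two actions commute, so this is a nontrivial
one-parameter subgroup. It satisfies
\[
f_t(\Phi e^{e_0}\Phi^{-1},e^{e_1})\equiv1\pmod{L^{(m)}}.
\]
The substitution in this formula is an isomorphism of free pro-unipotent groups.
Therefore $f_t\in F^{(m)}$.
\end{proof}

\section{Capping a boundary component}

\subsection{Recovering a path from its loop}

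Let $\hS$ and $\hP$ be obtained from $S$ and $P$ by gluing a disc along $A$. The
surface $\hP$ is an annulus, and $\hS$ is not a disc. Denote by
\[
q\colon\Pi(S)\to\Pi(\hS)
\]
the induced map, and by $N$ the kernel of $\pu(S,a)\to\pu(\hS,a)$. After capping,
the first moving point can take over the role of the hole.

\begin{prop}\label{cap}
The map $qj_1$ is injective. For $g\in N$ the following hold.
\begin{enumerate}
\item $q(\ell(gI))=qj_1(gX^c)$ for some $c\in\kf$.
\item If $\ell(gI)$ is a power of $Z$, then $g$ is a power of $X$.
\item If the loop of $gI$ is peripheral, then $g\in F$.
\end{enumerate}
\end{prop}

\begin{proof}
The inclusion $S\setminus a\subset\hS\setminus a$ is a homotopy equivalence. So
$qj_1$ is the inclusion of the fiber of $p_1$ over $a$. It sends $X$ to $Z$, and it
is injective by Proposition \ref{inj}.

The map $i_2$ extends to $\hS$, hence $qj_2(g)=1$. The map $qj_3$ factors through
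the completed fundamental group of $U\hS\cong\hS\times S^1$. The projection of $g$
to $\pu(\hS)$ is trivial, so $qj_3(g)$ is a power of $Z$. Now \eqref{ell} gives (1),
and (2) follows by injectivity.

For (3), apply $q$ to \eqref{per2}. Both collars and the arc $I$ lie in $P$.
Therefore $qj_1(g)$ is the image of some $w\in\Pi(\hP)$. The element $p_{1*}w$
becomes trivial in $\pu(\hS)$. The map $\pu(\hP)\to\pu(\hS)$ is injective, since $B$
is not contractible in $\hS$. So $p_{1*}w=1$. By Proposition \ref{inj} applied to
$\hP$, we get $qj_1(g)=qj_1(g')$ for some $g'\in F$. Hence $g=g'$.
\end{proof}

\subsection{Pushing the disc}

Pushing the glued disc around $\hS$ defines a homomorphism from $\pi_1(U\hS)$ to the
mapping class group of $S$ relative to the boundary \cite[\S4.2]{FM}. The fiber
circle acts by the Dehn twist along $A$, that is, by $x\mapsto X^{\pm1}x$.

These mapping classes fix $X$ and act trivially on $H_1(\hS)$, so they act
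unipotently on $H_1(S)$. They also act unipotently on $H_1(US)$ and
$H_1(S^{[2]})$, which are extensions of $H_1(S)$ and $H_1(S\times S)$ by the span of
$Z$. Consequently, the \emph{completed disc-pushing group}
\[
\mathcal{B}=\pu(U\hS)
\]
acts on the pro-unipotent paths in $S$, $US$ and $S^{[2]}$ between our base points.

\begin{theorem}\label{class}
Let $x$ be a pro-unipotent path from $a$ to $b$.
\begin{enumerate}
\item The following are equivalent: $x$ is simple; $\ell(x)$ is a power of $Z$;
$x\in\mathcal{B}\cdot I$.
\item The loop of $x$ is peripheral if and only if $x=h(fI)$, where
$h\in\mathcal{B}$ and $f\in[F,F]$ satisfies the pentagon equation.
\end{enumerate}
\end{theorem}

\begin{proof}
An element $h\in\mathcal{B}$ commutes with $i_1$ and $i_2$, and fixes $C_A$ and $C_B$
pointwise. The paths $h(i_3(x))$ and $i_3(hx)$ in $US$ have the same endpoints and
the same projection to $S$, so they differ by a power of $Z\in C_A$. Hence both
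conditions on the loop are invariant under $\mathcal{B}$.

Pushing along a loop $\delta$ replaces the image of $x$ in $\hS$ by
$\delta^{-1}x$. So $\mathcal{B}$ acts transitively on pro-unipotent paths from $a$ to
$b$ in $\hS$. Every $\mathcal{B}$-orbit therefore contains a path $gI$ with $g\in N$.

(1) The condition that $\ell(x)$ be a power of $Z$ is Zariski closed. By Proposition
\ref{triangle}, it holds for simple paths. If it holds for $gI$ with $g\in N$, then
$g$ is a power of $X$ by Proposition \ref{cap}, and $gI\in\mathcal{B}\cdot I$.
Finally, the discrete disc-pushing group is Zariski dense in $\mathcal{B}$ and sends
$I$ to embedded arcs. So all paths in $\mathcal{B}\cdot I$ are simple.

(2) The ``if'' part follows from Proposition \ref{pants} and invariance.
Conversely, let $gI$ have a peripheral loop, with $g\in N$. By Proposition
\ref{cap}, $g\in F\cap N$. Since $\pu(\hP)$ injects into $\pu(\hS)$, we can write
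$g=X^tf$ with $f\in[F,F]$. A power of the twist along $A$ removes the factor $X^t$.
All terms of \eqref{per2} for $f$ come from $\Pi(P)$. By Proposition \ref{inj}, this
equation holds in $\Pi(P)$. Proposition \ref{pants} now gives the pentagon
equation.
\end{proof}

\section{Paths without self-intersections}

\subsection{One pair of pants}

We can now disprove the conjecture.

\begin{theorem}\label{one}
For every $m\ge1$ there is a pro-unipotent path $x$ from $a$ to $b$, defined over
$\mathbb{Q}$, such that
\[
\mu(x)=0,\qquad \ell(x)\in K^{(m)},\qquad \ell(x)\ne1.
\]
This path is not simple.
\end{theorem}

\begin{proof}
By Proposition \ref{deep}, there is a solution $f\ne1$ of \eqref{pent} in
$F^{(m+1)}$. Put $x=fI$. The inclusion $P\subset S$ maps $K(P)$ to $K$. Hence
$\ell(x)\in K^{(m)}$ by Proposition \ref{pants}, and $\mu(x)=0$ by Proposition
\ref{mu}.

The element $f$ lies in $N$. By Proposition \ref{inj}, it is not a power of $X$ in
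$\pu(S,a)$. So $\ell(x)$ is not a power of $Z$, by Proposition \ref{cap}. In
particular $\ell(x)\ne1$, and $x$ is not simple by Theorem \ref{class}.
\end{proof}

The groups $K^{(m)}$ have trivial intersection. So infinitely many of the conditions
$\ell(x)\in K^{(m)}$ are distinct. For the lower central series, the position of the
loop can be found exactly. Recall that $f\in F$ has \emph{depth} at least $d$ if
$f\in\Gamma_dN_Y$, where $N_Y$ is the normal closure of $Y$.

\begin{prop}
Let $S=P$ and $f\in\mathrm{GT}_1$. Then $\ell(fI)\in\Gamma_dK$ if and only if $f$ has
depth at least $d$.
\end{prop}

\begin{proof}
Here $N$ is the normal closure of $X$. By symmetry, $f\in\Gamma_dN_Y$ if and only if
$f\in\Gamma_dN$. If these conditions hold, both factors in \eqref{corners} lie in
$\Gamma_dK$.

Conversely, $q$ deletes strand $0$. By \eqref{corners},
$q(\ell(fI))=f^{1,2,3}=qj_1(f)$. By Proposition \ref{inj}, $K(\hP)=qj_1(N)$. Thus
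$\ell(fI)\in\Gamma_dK$ implies $f\in\Gamma_dN$.
\end{proof}

\subsection{Two pairs of pants}

The loops in Theorem \ref{one} are peripheral. On a larger surface, the second
factor of \eqref{corners} can be placed along an interior curve.

\begin{theorem}\label{two}
Suppose that $\chi(S)\le-2$. For every $m\ge1$ there is a pro-unipotent path $x$ from
$a$ to $b$, defined over $\mathbb{Q}$, with $\mu(x)=0$ and $\ell(x)\in K^{(m)}$, whose
loop is not peripheral.
\end{theorem}

\begin{proof}
Gluing a disc to $S'$ along $M$ gives a surface of Euler characteristic
$\chi(S)+2\le0$. This surface has positive genus or at least two boundary components.
Hence there are a simple closed curve $W$ in the interior of $S'$ and a homomorphism
$\lambda\colon\pi_1(S')\to\mathbb{Z}$ with $\lambda(M)=0$ and $\lambda(W)=1$.

Join $A$ to $W$ by an embedded arc $J$ that is disjoint from $I$ and meets
$W\cup\partial S$ only at its ends. Let $Q$ be a regular neighborhood of
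$A\cup J\cup W\cup I$. It is a pair of pants. One of its boundary components is $A$,
another is parallel to $W$, and the third contains $b$. So Section 2 applies to $Q$
and $I$.

Choose a solution $f\ne1$ of \eqref{pent} in $\pu(Q,a)^{(m+1)}$. Let $g$ be its image
in $\pu(S,a)$, and put $x=gI$. The surfaces $Q$ and $S$ coincide near $a$ and $b$, so
$\ell(x)$ is the image of the loop of $fI$ in $Q$. As before, $\ell(x)\in K^{(m)}$ and
$\mu(x)=0$.

The image of $\pi_1(Q)$ in $\pi_1(\hS)$ is cyclic, so $g\in N$. By Proposition
\ref{cap}, it remains to show that $g\notin F$. Using \eqref{free}, define
\[
\rho=\mathrm{id}*\lambda\colon\pi_1(S)\to\langle X\rangle*\mathbb{Z}.
\]
Its completion maps $F$ into the powers of $X$. On the other hand, the restriction of
$\rho$ to $\pi_1(Q)$ is a map between free groups of rank two that is bijective on
$H_1$. It therefore induces an isomorphism of completions. So $\rho(g)$ is a
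nontrivial element of the commutator subgroup, and is not a power of $X$.
\end{proof}

\begin{rem}
On the pair of pants, Proposition \ref{pants} turns the weakened conjecture into the
question of whether $\mu(fI)=0$ implies \eqref{pent}. This is closely related to the
problem, raised in \cite{AT}, of comparing the Kashiwara--Vergne and
Grothendieck--Teichm\"uller groups. The examples above do not decide it, because those
on the pair of pants satisfy the pentagon equation. Theorem \ref{two} shows that a
positive answer must use the fact that $\chi=-1$.
\end{rem}

\subsection{Ordinary paths}

The examples can be approximated by ordinary paths.

\begin{cor*}
There is an integer $n$, depending only on $S$, $\tau$ and $I$, with the following
property. For every $r$ there is an ordinary path from $a$ to $b$ whose
self-intersection vanishes modulo the $r$-th power of the augmentation ideal, but
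which is not congruent to any embedded arc modulo $\Gamma_n\pi_1(S,a)$.
\end{cor*}

\begin{proof}
Take $f_t\in F^{(2)}$ as in Proposition \ref{deep}. By the proof of Theorem \ref{one},
$\mu(f_tI)=0$ for all $t$, and $\ell(f_1I)$ is not a power of $Z$. Choose $n$ such that
$\ell(f_1I)$ is not a power of $Z$ modulo $\Gamma_n\Pi(S)$. The same is then true of
$\ell(f_tI)$ for all but finitely many $t$.

Fix $s\ge n$. The Malcev coordinates of $f_t$ modulo $\Gamma_sF$ are polynomials in $t$
with rational coefficients and no constant term. For sufficiently divisible integers
$t$ they are integers. Choose such a $t$ outside the finite exceptional set. Then
$f_t$ is congruent modulo $\Gamma_sF$ to some $g\in\pi_1(P,a)$.

The map $\mu$ is continuous for the augmentation filtration \cite{Mas}. For $s$ large,
$\mu(gI)$ therefore vanishes to the required order. By \eqref{ell}, $\ell(gI)$ is not a
power of $Z$ modulo $\Gamma_n\Pi(S)$. By Proposition \ref{triangle}, $gI$ is not
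congruent to an embedded arc modulo $\Gamma_n\pi_1(S,a)$.
\end{proof}

\end{document}
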